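\documentclass{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\Sg}{\Sigma}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\ptl}{\partial}
\newcommand{\mnh}{|N_h|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
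\numberwithin{equation}{section}

\begin{document}

\title[Complete strongly stable $C^1$ surfaces]{The classification of complete strongly stable $C^1$ surfaces in Sasakian sub-Riemannian $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study complete $C^1$ surfaces of constant mean curvature $H$ immersed in a Sasakian sub-Riemannian $3$-manifold whose Webster scalar curvature $K$ satisfies $H^2+K\geq 0$. Nothing is assumed about the singular set, the topology or the area growth. We prove that a strongly stable surface of this kind is either vertical, with $H^2+K=0$, or everywhere transversal to the Reeb vector field and complete for the horizontal metric. In the first Heisenberg group it follows that a complete area-stationary $C^1$ surface is stable if and only if it is a vertical plane or an entire graph, and that it is then area-minimizing. The same classification holds for $H^2=1$ in the sub-Riemannian hyperbolic $3$-space, while the sub-Riemannian $3$-sphere contains no complete strongly stable $C^1$ surface. The singular set of a $C^1$ surface can contain trees of exponential growth. Our main tool is an estimate of that growth in terms of the focusing of the characteristic curves.
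\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Sasakian sub-Riemannian $3$-manifold with Reeb vector field $T$ and Webster scalar curvature $K$. A surface $\Sg$ in $M$ is \emph{strongly stable} with mean curvature $H$ if it is a second order minimum of $A+2HV$, where $A$ is the sub-Riemannian area and $V$ is the volume. For $H=0$ this is the usual stability of a minimal surface. In $\rr^3$ the only complete orientable stable minimal surfaces are the planes, by the theorem of do Carmo and Peng \cite{dcp}, Fischer-Colbrie and Schoen \cite{fcs}, and Pogorelov \cite{pog}. The purpose of this paper is to prove the sub-Riemannian counterpart of that theorem for immersed surfaces of class $C^1$.

The known results depend on the \emph{singular set} $\Sg_0$, where $\Sg$ is tangent to the horizontal distribution. They are of two kinds.

The results of the first kind assume $\Sg_0=\emptyset$. In the Heisenberg group $\mm(0)$, a complete stable minimal surface without singular points is a vertical plane. For $C^2$ surfaces this is due to Hurtado, Ritor\'e and Rosales \cite{hrr} and, in the embedded case, to Danielli, Garofalo, Nhieu and Pauls \cite{dgnp}. Galli and Ritor\'e \cite{gr-stable} proved it for $C^1$ surfaces, and Lipschitz versions are found in \cite{nsc} and \cite{giov}. Rosales \cite{rosales} treated $C^2$ surfaces of constant mean curvature in the space forms $\mm(\kappa)$; see also \cite{galli} for other ambient manifolds. The condition $H^2+\kappa\geq 0$ is essential in these results. Indeed, Hurtado and Rosales \cite[Thm.~4.1]{hr} constructed a large family of complete strongly stable surfaces in $\mm(-1)$ for every $H^2<1$.

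The results of the second kind allow singular points but require $C^2$ regularity. Then $\Sg_0$ consists of isolated points and disjoint curves \cite{chmy}, and the complete stationary surfaces with $\Sg_0\neq\emptyset$ in $\mm(\kappa)$ belong to explicit families, which can be examined one by one. In this way it was shown in \cite{hrr} that a complete stable minimal $C^2$ surface in $\mm(0)$ is a plane or is congruent to the paraboloid $t=xy$. For the other space forms see \cite[Sect.~5]{hr} and \cite{hr-inst}.

However, area minimizers need not be $C^2$, see \cite{chy1}. Ritor\'e \cite{ritore} found entire area-minimizing graphs in $\mm(0)$ whose singular set is a union of half-lines meeting at a point; see also \cite{ngr}. Cheng, Hwang, Malchiodi and Yang \cite{codazzi} studied the singular set of $C^1$ graphs, which can be much more complicated than in the $C^2$ case. No list of the complete stationary $C^1$ surfaces is available. Moreover, their instability cannot in general be detected away from $\Sg_0$, as shown by \cite[Thm.~5.8]{hr}.

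Our main result, Theorem~\ref{th:main}, removes both restrictions and does not require constant curvature. It states that \emph{a complete, connected, strongly stable $C^1$ surface with $H^2+K\geq 0$ is either vertical, with $H^2+K=0$, or everywhere transversal to $T$ and complete for the horizontal metric}. Hurtado and Rosales proved that transversality to $T$ implies strong stability of the regular set \cite[Cor.~3.6]{hr}, so our theorem can be read as a converse of their criterion. In Corollary~\ref{cor:forms} we deduce the classification in $\mm(\kappa)$ for $H^2+\kappa\geq 0$. Strong stability forces $H^2+\kappa=0$, and the strongly stable surfaces are exactly the vertical planes, the vertical horocylinders and the stationary entire graphs. All of them minimize $A+2HV$.

Let us describe the proof. The regular set $\Sg-\Sg_0$ is foliated by geodesics, which we call \emph{rulings}. A one-dimensional argument, in the spirit of \cite{hrr}, \cite{rosales} and \cite{gr-stable}, shows that each ruling is a complete line along which $\Sg$ is vertical, a ray leaving $\Sg_0$, or a segment with both ends in $\Sg_0$. The main task is to exclude the segments. By moving the singular set with contact diffeomorphisms we obtain an inequality of the form
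\[
\int_{\Sg_0}|\nabla f|^2\,d\mu\geq\frac12\int_{\Sg_0}k^2f^2\,d\mu,
\]
where $\mu$ is the flux of the rulings out of $\Sg_0$ and $k$ is the rate at which they focus. Contact variations have been used before in $\mm(0)$, see for instance \cite{golo}. If $\Sg_0$ is a line, as for the helicoids in \cite{hrr}, one concludes by letting $f$ tend to $1$. For $C^1$ surfaces this fails, since $\Sg_0$ can contain trees of exponential growth (Example~\ref{ex:schwarz}).

We overcome this difficulty by showing that the singular set can only grow when the rulings focus. Along a singular arc, the rulings on its two sides open an angle $2\beta$, and $\mu$ has density $2\sin\beta$. The total opening angle does not increase at a branch point, and along an arc its derivative is bounded in terms of $k$. This leads to Theorem~\ref{th:growth}: the density of $\mu$ at distance $t$ from a given point is at most $\Theta(t)=2\pi+\int k\,d\mu$, where the integral is taken over the ball of radius $t$. Testing the inequality with $\Theta^{-1/2}$ then excludes the segments. The growth estimate plays the role of the Gauss--Bonnet formula in Pogorelov's argument \cite{pog}. To prove it for an arbitrary singular set we borrow the notion of sector from the theory of cut loci \cite{st}, and the use of semiconvexity from the theory of Hamilton--Jacobi equations \cite{cs}.

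The paper has six sections. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:regular} we study the regular set, and in Section~\ref{sec:singular} we describe the singular set and prove the growth estimate. In Section~\ref{sec:moving} we derive the stability inequality on the singular set. Section~\ref{sec:main} contains the classification results.

\section{Preliminaries}
\label{sec:prelim}

In this section we collect the facts that will be needed later. Our conventions are those of \cite[Sect.~2]{hr}.

\subsection{Sasakian sub-Riemannian $3$-manifolds}

Let $M$ be a $3$-manifold with contact form $\eta$, Reeb vector field $T$, and a metric on the oriented horizontal distribution $\ker\eta$. We extend it to a Riemannian metric $g=\ip{\cdot\,,\cdot}$ for which $T$ is a unit normal to $\ker\eta$. We denote by $J$ the positive rotation of angle $\pi/2$ in $\ker\eta$, with $JT=0$, and we normalize $\eta$ so that $d\eta(U,U')=2\ip{JU,U'}$. The manifold is \emph{Sasakian} if the flow of $T$ preserves $g$. In this case the local quotient of $M$ by that flow is a Riemannian surface of Gauss curvature $4K$, where $K$ is the \emph{Webster scalar curvature}.

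For $\kappa=-1,0,1$, the space form $\mm(\kappa)$ is the complete simply connected example with $K=\kappa$. Thus $\mm(1)$ is the $3$-sphere. For $\kappa\leq 0$ we have $\mm(\kappa)=\mathbb{N}(\kappa)\times\rr$ and $T=\ptl_t$, where $\mathbb{N}(\kappa)$ is the complete plane of curvature $4\kappa$. In the Heisenberg group $\mm(0)$ the contact form is $\eta=dt+x\,dy-y\,dx$. An \emph{entire graph} is the graph of a function defined on all of $\mathbb{N}(\kappa)$.

\subsection{Geodesics and Jacobi fields}

A \emph{CC-geodesic of curvature $H$} is a horizontal curve $\ga$ of unit speed with $D_{\dot\ga}\dot\ga=-2HJ\dot\ga$, where $D$ is the Levi-Civita connection of $g$. Its local projections have geodesic curvature $-2H$. We write
\[
\tau:=4\,(H^2+K),
\]
and we use primes for derivatives with respect to the arc length $s$ of $\ga$.

Let $F(\eps,s)=\ga_\eps(s)$ be a family of such geodesics whose initial data are $C^1$ in $\eps$, and let $v:=\ip{\ptl_\eps F,T}$. By \cite[Lem.~2.1]{hr} we have
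\begin{equation}
\label{eq:jacobi}
\ptl_\eps F=(v'/2)\,J\dot\ga_\eps+v\,T\quad\text{modulo }\dot\ga_\eps,\qquad v'''+\tau v'=0.
\end{equation}
The function $v$ and its derivatives with respect to $s$ are continuous in $(\eps,s)$.

We denote by $y_1$ and $y_2$ the solutions of $y''+\tau y=0$ along $\ga$ with $y_1(0)=y_2'(0)=1$ and $y_1'(0)=y_2(0)=0$. The quotient $y_1/y_2$ decreases while $y_2>0$. If $\tau\geq 0$, then the identity $(y_2/y_1)'=y_1^{-2}$ gives
\begin{equation}
\label{eq:sturm}
y_1\leq 1\quad\text{and}\quad y_2\geq s\,y_1,\qquad\text{from $s=0$ up to the first positive zero of }y_1.
\end{equation}

\subsection{Stationary and strongly stable surfaces}

Let $\Sg$ be an oriented $C^1$ surface without boundary immersed in $M$, with unit normal $N$ and Riemannian area element $da$. We call $\Sg$ \emph{complete} if it is so for the metric induced by $g$. The \emph{area} of $\Sg$ is $A=\int_\Sg\mnh\,da$, where $N_h:=N-\ip{N,T}T$. The \emph{singular set} is $\Sg_0:=\{N_h=0\}$. On the \emph{regular set} $\Sg-\Sg_0$ we define $\nu_h:=N_h/\mnh$ and the tangent vector field $Z:=J\nu_h$. We say that $\Sg$ is \emph{vertical} if $\ip{N,T}=0$ everywhere.

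A \emph{variation} of $\Sg$ is a family of immersions $\psi_t:\Sg\to M$ that agrees with the given one for $t=0$ and outside a compact set, and such that $\psi$, $\ptl_t\psi$ and $\ptl_t^2\psi$ are $C^1$ maps. We put $\E(t):=A(t)+2HV(t)$. Here $A(t)$ is the area of $\psi_t$ over that compact set and $V(t)$ is the signed volume swept out, so that $V'(0)=\int_\Sg\ip{\ptl_t\psi,N}\,da$.

The surface is \emph{stationary with mean curvature $H$} if $\E'(0)=0$ for every variation. It is \emph{strongly stable} if, in addition, $\E''(0)\geq 0$ for every variation for which this derivative exists. Both notions are preserved when $(N,H)$ is replaced by $(-N,-H)$.

We will use the following regularity theorem. It was proved by Cheng, Hwang and Yang \cite{chy2} in $\mm(0)$ and by Galli and Ritor\'e \cite{gr-reg} in general; see also \cite[Prop.~3.1]{hr}. \emph{If a $C^1$ surface is stationary with mean curvature $H$, then through each regular point there passes a unique integral curve of $Z$, and this curve is a CC-geodesic of curvature $H$.} The maximal integral curves of $Z$ are the \emph{rulings} of $\Sg$.

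\section{The regular set}
\label{sec:regular}

In this section $\Sg$ is a stationary $C^1$ surface with mean curvature $H$. We extend to $\Sg$ the second variation formula on the regular set, and we use it to describe the rulings of a strongly stable surface.

\subsection{Coordinates adapted to the rulings}

For graphs in $\mm(0)$ the next lemma goes back to \cite{codazzi}.

\begin{lemma}
\label{lem:c1}
The vector field $Z$ is $C^1$ on $\Sg-\Sg_0$. Along any ruling $\ga:(a,b)\to\Sg$ there is a positive solution $v$ of $v'''+\tau v'=0$, unique up to a constant factor, such that
\[
\frac{v'}{v}=\chi:=\frac{2\ip{N,T}}{\mnh}.
\]
If $\Sg$ is complete, then $v$ vanishes at each finite end of $(a,b)$.
\end{lemma}

\begin{proof}
We work in an embedded neighbourhood of $\ga(0)$. Let $s_0=0$ and let $s_1>0$ be small. For $i=0,1$, take a small smooth disc $\Pi_i\subset M$ transversal to $\ga$ at $\ga(s_i)$, and a $C^1$ function $u_i$ on $\Pi_i$ with $du_i\neq0$ whose zero set is $\Sg\cap\Pi_i$. The CC-geodesics of curvature $H$ that are close to $\ga$ and start on $\Pi_0$ form a $3$-manifold. By \eqref{eq:jacobi}, its tangent space at $\ga$ is the space of solutions of $y'''+\tau y'=0$.

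Let $U_i$ assign to each of these geodesics the value of $u_i$ at the point where it meets $\Pi_i$. Since $N=-\mnh JZ+\ip{N,T}T$, the differential $dU_i$ is a non-zero multiple of $y\mapsto y'(s_i)-\chi(s_i)\,y(s_i)$. The solution with $y(0)=y'(0)=0$ and $y''(0)=1$ is annihilated by $dU_0$, but not by $dU_1$ if $s_1$ is small. Hence $\{U_0=U_1=0\}$ is a $C^1$ curve near $\ga$, and its starting points give a regular parameterization of $\Sg\cap\Pi_0$. This curve contains the rulings close to $\ga$. Therefore these rulings form a family $F(\eps,s)$ with $C^1$ initial data, and $Z$ is $C^1$.

The vector $\ptl_\eps F$ is carried by the flow of $Z$, so it remains tangent to $\Sg$ and transversal to $Z$. By \eqref{eq:jacobi} we get $v\neq 0$ and $v'/v=\chi$, and we may assume $v>0$. If $\Sg$ is complete, then $\ga$ converges to a singular point at a finite end. There $|\chi|\to\infty$, and so $v\to 0$.
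\end{proof}

In the local coordinates $(\eps,s)$ we have
\begin{equation}
\label{eq:elements}
\mnh\,da=v\,ds\,d\eps,\qquad \ip{N,T}\,da=(v'/2)\,ds\,d\eps.
\end{equation}
In particular, the product $v\,d\eps$ does not depend on the choice of the parameter $\eps$.

\subsection{The second variation formula}

Along a ruling we define $q:=\tau+2v''/v-(v'/v)^2$. From \eqref{eq:jacobi} we obtain
\begin{equation}
\label{eq:chi}
(v\chi')'+vq\chi=0.
\end{equation}
The \emph{index form} of $\Sg$ is
\[
\Q(\var_1,\var_2):=\int_{\Sg-\Sg_0}(\var_1'\var_2'-q\,\var_1\var_2)\,\mnh\,da.
\]

\begin{lemma}
\label{lem:second}
Consider two variations of $\Sg$ that coincide outside a compact subset of $\Sg-\Sg_0$. Let $W_1$ and $W_1+W_2$ be their velocities, and let $\E$ and $\bar\E$ be their functionals. If $\E''(0)$ exists, then so does $\bar\E''(0)$, and
\[
\bar\E''(0)=\E''(0)+2\Q(\var_1,\var_2)+\Q(\var_2,\var_2),\qquad\text{where }\var_i:=\ip{W_i,N}/\mnh.
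\]
\end{lemma}

\begin{proof}
On the regular set, the second derivative of the integrand of $\E$ is the sum of two terms. One is the first variation integrand evaluated at the acceleration. The other is $b(W,W)$, where $W$ is the velocity and $b$ is a symmetric bilinear expression in the $1$-jets, whose coefficients depend continuously on the point and on the tangent plane. The two accelerations differ by a $C^1$ vector field with compact support in $\Sg-\Sg_0$, which contributes nothing because $\Sg$ is stationary. So it suffices to prove that
\[
\int_\Sg b(W,W_2)\,da=\Q\big(\ip{W,N}/\mnh,\var_2\big)
\]
for every $C^1$ vector field $W$ along $\Sg$.

By using a partition of unity we may assume that both fields are supported in a small coordinate rectangle. For smooth surfaces and fields the identity is the polarization of formulas (3.5) and (3.12) in \cite{hr}, applied with $\psi=\mnh$. The potential $\mathcal{L}(\mnh)$ appearing there equals $q$, by \cite[Lem.~6.5]{rosales} and the computation in the proof of \cite[Thm.~4.1~(v)]{hr}. In general, we approximate the initial data of the rulings, and the two fields, by smooth ones in the $C^1$ topology. This produces smooth surfaces of mean curvature $H$ that converge in $C^1$, while the corresponding functions $v$, $v'$, $v''$ converge uniformly. Both sides of the identity pass to the limit.
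\end{proof}

Let $\mathcal{F}$ be the space of bounded Borel functions with compact support in $\Sg-\Sg_0$ that are uniformly Lipschitz along the rulings. By mollifying in the coordinates $(\eps,s)$, any $\var\in\mathcal{F}$ is approximated by functions $\var_j\in C^1_0(\Sg-\Sg_0)$, in the sense that $\var_j\to\var$ and $\var_j'\to\var'$ in $L^2$. The vector fields $\var_j\nu_h$ are $C^1$ by Lemma~\ref{lem:c1}. Hence strong stability implies $\Q(\var,\var)\geq 0$ for all $\var\in\mathcal{F}$.

\subsection{The rulings of a strongly stable surface}

\begin{proposition}
\label{prop:types}
Suppose that $\Sg$ is complete and strongly stable, and that $\tau\geq 0$ on $\Sg$. Then every ruling $\ga:(a,b)\to\Sg$ is of one of the following types:
\begin{itemize}
\item[(i)] a \emph{line}: $(a,b)=\rr$, and $v'$ and $\tau$ vanish identically,
\item[(ii)] a \emph{ray}: exactly one of $a$, $b$ is finite, and $v'$ has no zeros in $(a,b)$,
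\item[(iii)] a \emph{segment}: $a$ and $b$ are finite, and $v'$ has exactly one zero in $(a,b)$, where it passes from positive to negative.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that $Q(\var,\var):=\int_a^b(\var'^2-q\var^2)\,v\,ds\geq 0$ for every Lipschitz function $\var$ with compact support. Otherwise the integral is also negative on the nearby rulings. These define a local diffeomorphism $F(\eps,s)$ on a thin compact rectangle. The function $\bar\var(p):=\big(\sum_{F(\eps,s)=p}\var(s)^2\big)^{1/2}$ belongs to $\mathcal{F}$, and the Cauchy--Schwarz inequality gives $\Q(\bar\var,\bar\var)<0$, a contradiction.

If $v'\equiv 0$, then $(a,b)=\rr$ by Lemma~\ref{lem:c1}, and $q=\tau\geq 0$. Letting $\var\to1$ we get $\tau\equiv0$.

Suppose that $v'\not\equiv0$. Then the zeros of $v'$ are simple, and $|v'|$ is concave between them. Let $s_0\in(a,b)$ be a zero, and fix a test function $\xi$ with $\xi(s_0)=1$ supported near $s_0$. If there were a next zero $s_1<b$, then \eqref{eq:chi} would show that $\var:=\chi 1_{[s_0,s_1]}$ satisfies
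\[
Q(\var,\var)=0,\qquad Q(\var,\xi)=-v''(s_0)\neq0.
\]
This contradicts $Q\geq 0$. So $v'$ has at most one zero.

Assume that $v'>0$ to the right of $s_0$. Then $b=\infty$. By concavity, $v'\leq C(s-s_0)$ and $v\geq(s-s_0)v'/2$, so that $v\chi^2$ is bounded. Take $\var_R:=\chi\,\zeta(s/R)\,1_{[s_0,\infty)}$, where $\zeta$ is a cut-off function equal to $1$ near $0$. Then $Q(\var_R,\var_R)=R^{-2}\int_{s_0}^\infty v\chi^2\zeta'(s/R)^2\,ds\to0$, whereas $Q(\var_R,\xi)=-v''(s_0)$. This is again a contradiction.

Finally, if $v'>0$ on a half-line $(-\infty,s_0)$, then concavity bounds $v'$ away from zero near $-\infty$, which is incompatible with $v>0$. In the same way $v'$ cannot be negative near $+\infty$. The statement now follows from Lemma~\ref{lem:c1}.
\end{proof}

\section{The singular set}
\label{sec:singular}

In this section and the next one, $\Sg$ is a complete strongly stable $C^1$ surface with $\tau\geq 0$.

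\subsection{Sheets}

By a \emph{sheet} we mean a connected covering $\Om$ of a component of the open set $\{\ip{N,T}>0\}$. The local projections along $T$ give $\Om$ a smooth structure, an orientation, and a smooth Riemannian metric $g_0$ of curvature $4K$. We call $g_0$ the \emph{horizontal metric}. On a sheet, the symbols $\ip{\cdot\,,\cdot}$, $J$, $\nabla$ and $da_0$ refer to $g_0$, and $S\subset\Om$ denotes the set of singular points.

Let $\theta$ be the restriction of $\eta$ to $\Om$, so that the metric induced by $g$ is $g_0+\theta^2$. Locally $\Om$ is the graph of a $C^1$ function $u$, and $\theta=du+\alpha$, where $\alpha$ is smooth and $d\alpha=2\,da_0$. The function $P:=|\theta|=\mnh/\ip{N,T}$ is continuous and vanishes exactly on $S$. On $\Om-S$ we have
\begin{equation}
\label{eq:sheet}
\theta=P\ip{JZ,\cdot},\qquad P=\frac{2v}{v'},\qquad da_0=\frac{v'}{2}\,ds\,d\eps,\qquad\nabla_ZZ=-2HJZ,\qquad\nabla_{JZ}Z=\frac{v''}{v'}\,JZ.
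\end{equation}

By Proposition~\ref{prop:types}, the ruling through a point of $\Om-S$ is a ray or a segment that starts at a point of $S$. We call this point its \emph{root}, and we measure $s$ from it. We denote by $\ell\leq\infty$ the length of the ruling, and by $(0,L)$ the interval where $v'>0$. This interval corresponds to the part of the ruling contained in $\Om$. For $p\in\Om-S$, let $r(p)$ be the root of its ruling and let $\rho(p)$ be its parameter $s$. For $p\in S$ we set $r(p):=p$ and $\rho(p):=0$. Finally, $E(p)$ denotes the set of initial velocities of the rulings with root $p$ if $p\in S$, and $E(p):=\{Z_p\}$ otherwise.

\begin{lemma}
\label{lem:root}
In the previous conditions, we have:
\begin{itemize}
\item[(i)] $\rho\leq P$, and every ruling leaves each compact subset of $\Om$ as $s\to L$,
\item[(ii)] the maps $\rho$ and $r$ are continuous on $\Om$,
\item[(iii)] if $p_j\to p$, $e_j\in E(p_j)$ and $e_j\to e$, then $e\in E(p)$.
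\end{itemize}
\end{lemma}

\begin{proof}
Since $v'$ is concave and non-negative on $[0,L)$, we have $v\geq sv'/2$, that is, $P\geq s$. Moreover $P\to\infty$ as $s\to L$. This proves (i), which gives (ii) at the points of $S$.

Let $p_j\to p\notin S$. Place the origin of the parameter at these points and normalize the associated solutions by $v_j(0)=v(0)=1$. The geodesics extend slightly beyond $s=-\rho(p)$, and $v_j\to v$ in $C^2$ up to there. As $v>0$ on $(-\rho(p),0]$, we get $\liminf\rho(p_j)\geq\rho(p)$. If $\limsup\rho(p_j)>\rho(p)$, then $v\geq0$ and $v'\geq 0$ on an interval to the left of the zero $-\rho(p)$ of $v$. So $v$ vanishes on that interval, which is impossible. This proves (ii).

In (iii), the rulings leaving $p_j$ with velocity $e_j$ converge on a short interval to a curve $\ga$ with $\dot\ga(0)=e$. By (i) we have $P(\ga(s))\geq s$. Hence $\ga(s)$ is regular for $s>0$, and $\dot\ga=Z$ by continuity.
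\end{proof}

Since $\rho$ is continuous, a short arc transversal to $Z$ meets each ruling of $\Om$ at most once. Thus the set of rulings is a countable disjoint union of Borel subsets of such arcs, and we can integrate over it with respect to $d\eps$. On this set we define a measure $\hat\mu$ and a function $k\geq 0$ by
\begin{equation}
\label{eq:k}
d\hat\mu:=\frac{v'(0)}{2}\,d\eps,\qquad k:=\max\Big\{0,-\frac{v''(0)}{v'(0)}\Big\},
\end{equation}
with $k:=0$ when $v'(0)=0$. The concavity of $v'$ yields $k\leq 1/L$. Hence $k$ vanishes on rays, and it is bounded on the rulings whose roots lie in a given compact set. We also write $r$ for the root of a ruling, and we denote by $\mu$ the image of $\hat\mu$ under $r$.

\begin{lemma}
\label{lem:convex}
The set $S$ has zero area. Locally, $\ip{Z,\cdot}+H\alpha=dh_0$ for a Lipschitz function $h_0$ that satisfies, in coordinates,
\begin{equation}
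\label{eq:support}
h_0(z)\geq h_0(p)+\ip{e,z-p}+H\alpha_p(z-p)-C|z-p|^2,\qquad\text{for all }e\in E(p).
\end{equation}
The vector field $Z$ has locally bounded variation. The restriction of the measure $\nabla Z$ to $S$ is symmetric and positive semidefinite, and its trace is $\mu$. In particular, $\mu$ is locally finite and has no atoms.
\end{lemma}

\begin{proof}
For $f\in C_0^\infty(\Om)$ with small support, move each point along $T$ for a time $tf$. Then $\E(t)=\int(|\theta+t\,df|+2Htf)\,da_0$. The existence of $\E'(0)$ forces $\int_S|\nabla f|\,da_0=0$, so $S$ has zero area. The equation $\E'(0)=0$ reads $\int(\ip{JZ,\nabla f}+2Hf)\,da_0=0$. This means that $\ip{Z,\cdot}+H\alpha$ is weakly closed, which provides $h_0$.

As $|dh_0-H\alpha|=1$ almost everywhere, the increment of $h_0$ along any curve $c$ is at most $\int(|\dot c|+H\alpha(\dot c))$. Equality holds along the rulings, which are critical curves of this integral. Let $\ga:[0,\delta]\to\Om$ be the ruling leaving $p$ with velocity $e$, where $\delta>0$ is locally independent of $p$. Applying the inequality to the curve $\ga(s)+(1-s/\delta)(z-p)$ and expanding to second order in $z-p$, we obtain \eqref{eq:support}.

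Regular points are dense, so $E(p)\neq\emptyset$ for all $p$ by Lemma~\ref{lem:root} (iii). It follows from \eqref{eq:support} that $h_0+C|z|^2$ is convex. Hence $Z$ has locally bounded variation, and on the null set $S$ the measure $\nabla Z$ agrees with the Hessian of a convex function. Finally, by \eqref{eq:sheet} and an integration by parts along the rulings,
\begin{equation}
\label{eq:green}
\int_\Om\ip{Z,\nabla f}\,da_0=-\int f\circ r\;d\hat\mu-\int_{\Om-S}f\divv Z\,da_0.
\end{equation}
Therefore $\mu$ is the restriction of $\divv Z$ to $S$. The derivative of a function of bounded variation in the plane has no atoms \cite[Lem.~3.76]{afp}.
\end{proof}

\subsection{Singular arcs}

In the rest of this section $\Om$ is simply connected. By Lemma~\ref{lem:root} (i) it is not compact, so it is homeomorphic to a plane. The set $S=r(\Om)$ is path-connected. It contains no Jordan curve, since the rulings inside such a curve could not leave the compact disc that it bounds. Hence \emph{any two points $x,y\in S$ are joined by a unique simple arc $[x,y]\subset S$.}

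Fix $x\in S$ and a small closed disc $B$ centered at $x$. For $y$ near $x$, the curves of geodesic curvature $-2H$ issuing from $y$ give polar coordinates on $B$. They identify the unit circle at $y$ with $\ptl B$, continuously in $y$. A \emph{gap} of a point $y\in S$ is a component of the complement of the non-empty closed set $E(y)$. We regard it either as an arc of directions or as an arc of $\ptl B$. Its \emph{left end} is its last direction in the positive sense, and its \emph{sector} is the part of $B-\{y\}$ swept by the corresponding curves. The sectors are the components of the set obtained by removing from $B$ the point $y$ and the initial arcs of its rulings.

We will use the following consequence of Lemma~\ref{lem:root} (iii) and of the density of regular points.
\begin{itemize}
\item[$(*)$] Let $O\subset B$ be relatively open, with relative boundary made of singular points and arcs of rulings. If $y\in S\cap\overline{O}$ is interior to $B$, then some ruling with root $y$ stays in $\overline{O}$ until it reaches $\ptl B$.
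\end{itemize}

\begin{lemma}
\label{lem:arcs}
Let $c:[0,1]\to S$ be a simple arc. Then:
\begin{itemize}
\item[(i)] For $t<1$ the arc leaves $c(t)$ through the sector of a gap $G^+(t)$, and for $t>0$ it arrives through the sector of a gap $G^-(t)$. Two arcs of $S$ that start at the same point, and are otherwise disjoint, leave through different gaps.
\item[(ii)] The arc of directions $G^+(t')$ converges to $G^+(t)$ as $t'\downarrow t$, and to the complement of $G^-(t)$ as $t'\uparrow t$.
\item[(iii)] The arc $c$ is rectifiable. At an interior point its right tangent is the bisector of $G^+$.
\end{itemize}
\end{lemma}

\begin{proof}
The gaps $G^\pm$ exist because $S$ does not meet the rulings. Suppose that two arcs leave $x$ through the same gap. Take $B$ so small that both reach $\ptl B$. By $(*)$, the part of the sector lying between them contains a ruling with root $x$, which is absurd. This proves (i).

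Let $x=c(t)$, take $B$ small, and follow $c$ until it first meets $\ptl B$, at a point $z$. This piece of $c$ divides the sector of $G^+(t)$ into a left part and a right part. For $t'$ slightly greater than $t$, the point $c(t')$ has a ruling in each part by $(*)$, and $G^+(t')$ is the gap that contains $z$. Thus $G^+(t')$ is contained in $G^+(t)$, as an arc of $\ptl B$, and has one end on each side of $z$. By Lemma~\ref{lem:root} (iii) these ends can only accumulate on $E(x)$. So they converge to the corresponding ends of $G^+(t)$.

In the same way $G^-(t')\to G^-(t)$ as $t'\uparrow t$. For such $t'$ the sector of $G^+(t')$ contains $x$, and hence the initial arcs of all the rulings of $x$. Moreover, $G^+(t')$ is disjoint from $G^-(t')$. Thus $G^+(t')$ lies between the complements of $G^-(t)$ and of $G^-(t')$. This proves (ii).

Let $x=c(t)$ be an interior point. By (i), the ends $e_1$, $e_2$ of $G^+(t)$ are different. Apply \eqref{eq:support} at $x$ with $e_1$, and at $c(t')$ with the end of $G^+(t')$ that tends to $e_2$, and add the two inequalities. Then exchange the roles of the ends. We get
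\[
\ip{e_1-e_2,c(t')-x}=o(|c(t')-x|)\qquad\text{as }t'\downarrow t.
\]
Since $c(t')$ lies in the sector of $G^+(t)$, the right tangent exists and is the bisector. By (ii) the bisector has one-sided limits everywhere. So $[0,1]$ is a finite union of intervals, in the interior of each of which the bisector stays within an angle $\pi/4$ of a constant unit vector $e$ of some chart. If $t_0$ belongs to one of these intervals, then the Euclidean expression $(c(t)-c(t_0))\cdot e-\frac12|c(t)-c(t_0)|$ is nondecreasing there for $t\geq t_0$. Hence $c$ is a finite union of Lipschitz graphs.
\end{proof}

From now on we parameterize the arcs of $S$ by arc length $\sg$, and we denote by $2\beta(\sg)$ the angle of the gap $G^+(\sg)$. Lemma~\ref{lem:arcs} shows that $\beta$ is right continuous and has left limits. It also gives a \emph{branching inequality}. Suppose that an arc arrives at $x$ with left limit $\beta^-$, and that several arcs leave $x$ with initial values $\beta_i$, all the arcs being disjoint except for $x$. Then
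\begin{equation}
\label{eq:branch}
\sum_i\beta_i\leq\beta^-.
\end{equation}
The next lemma controls $\beta$ between the branch points.

\begin{lemma}
\label{lem:angle}
Let $c:[0,l]\to S$ be a simple arc. Then:
\begin{itemize}
\item[(i)] All but countably many points of $c$ are the root of exactly two rulings, one on each side of $c$. The image under $r$ of the restriction of $\hat\mu$ to the rulings on either side is $\sin\beta\,d\sg$.
\item[(ii)] We have
\[
2\beta(l^-)\leq2\beta(0)+\int_{\{r\in c\}}k\,d\hat\mu.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\sg\in(0,l)$. Let $\ga$ and $\ga_\delta$ be the rulings at the left ends of $G^+(\sg)$ and $G^+(\sg+\delta)$, for $\delta>0$ small. Let $\vartheta$ be the oriented angle from $\dot\ga(0)$, parallel transported along $c$, to $\dot\ga_\delta(0)$. By Lemma~\ref{lem:arcs} we know that $\vartheta\to0$, and that the displacement of the root is $\delta(\cos\beta\,\dot\ga-\sin\beta\,J\dot\ga)+o(\delta)$. Both curves have geodesic curvature $-2H$ in a surface of curvature $4K$. Hence, for fixed $s\in(0,L)$, the signed distance from $\ga$ to $\ga_\delta$ in the direction $J\dot\ga(s)$ is
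\[
-\delta\sin\beta\;y_1(s)+(\vartheta+2H\delta\cos\beta)\,y_2(s)+o(\delta+|\vartheta|).
\]
This quantity is negative, because $\ga_\delta$ starts inside the sector of $G^+(\sg)$ and cannot cross $\ga$. Sturm's separation theorem, applied to $v'$, gives $y_2>0$ on $(0,L)$. Therefore
\[
\limsup_{\delta\downarrow0}\frac{\vartheta}{\delta}\leq-2H\cos\beta+\sin\beta\,\inf_{(0,L)}\frac{y_1}{y_2}.
\]

The infimum is at most $k$. For $L=\infty$ this follows from \eqref{eq:sturm}. For $L<\infty$ the function $v'=v'(0)\,y_1+v''(0)\,y_2$ vanishes at $L$. So $y_1/y_2$ tends there to $-v''(0)/v'(0)$ if $v'(0)>0$, and to $-\infty$ if $v'(0)=0$.

The same argument at the right end of the gap bounds $-\vartheta/\delta$, with the opposite sign in the term $2H\cos\beta$. Adding the two estimates, we find that the upper right Dini derivative of $2\beta$ satisfies
\begin{equation}
\label{eq:dini}
D^+(2\beta)\leq(k_{\mathrm{left}}+k_{\mathrm{right}})\sin\beta
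\end{equation}
at every interior point. The right hand side is bounded, and $\beta$ can only jump downwards by \eqref{eq:branch}. So $\beta-C\sg$ is nonincreasing for some $C$. An interior point with more than two rulings is a jump of $\beta$, by Lemma~\ref{lem:arcs} (ii). Hence there are at most countably many such points.

Near a point with exactly two rulings, $c$ is a Lipschitz graph. Let $O$ be its left side in a small neighbourhood, and let $f$ be a test function supported in that neighbourhood. By Lemma~\ref{lem:root} (iii), the trace of $Z$ from $O$ is almost everywhere the direction of the left ruling, whose inner normal component is $\sin\beta$. The Gauss--Green formula for functions of bounded variation \cite[Thm.~3.87]{afp} gives
\[
\int_O\ip{Z,\nabla f}\,da_0=-\int_cf\sin\beta\,d\sg-\int_{O\cap S}f\,d\mu-\int_{O-S}f\divv Z\,da_0.
\]
We can also compute the left hand side along the rulings, as in \eqref{eq:green}. The result is the same, except that the integral over $c$ is replaced by the integral of $f\circ r$ with respect to $\hat\mu$ over the left rulings of $c$. The right side of $c$ is treated similarly, and this proves (i). To obtain (ii) we integrate \eqref{eq:dini}, using that $\beta-C\sg$ is nonincreasing, and apply (i).
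\end{proof}

\subsection{The growth estimate}

Fix $o\in S$ and let $\sg(x)$ be the length of $[o,x]$. The metrics $g_0$ and $g$ agree at singular points, $\Sg_0$ is closed, and $\Sg$ is complete. Hence the sets $\{\sg\leq t\}$ are compact, by the Arzel\`a--Ascoli theorem. We can therefore define
\[
\Theta(t):=2\pi+\int_{\{\sg\circ r\leq t\}}k\,d\hat\mu.
\]

\begin{theorem}
\label{th:growth}
The image of $\mu$ under $\sg:S\to[0,\infty)$ has a density $m(t)$ with respect to Lebesgue measure, and $m\leq\Theta$ almost everywhere.
\end{theorem}

\begin{proof}
We first show that $\mu$ is concentrated on countably many arcs. Let $x\in S-\{o\}$.

Suppose that $x$ is the root of only one ruling $\ga$. The interior points of $[o,x]$ near $x$ are the root of two different rulings, and both are close to $\ga$ by Lemma~\ref{lem:root} (iii). If $v'(0)\neq0$, then by \eqref{eq:jacobi} the projection of the family $F(\eps,s)$ would be a local diffeomorphism at the root of $\ga$, and two such rulings could not meet. So $v'(0)=0$, and the rulings of this kind carry no $\hat\mu$-measure.

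Suppose now that $x$ has at least two rulings. The two that bound the gap through which $[o,x]$ arrives form, together with $x$, a properly embedded line. This line separates $\Om$. Let $\{p_j\}$ be a dense sequence in $\Om$. If $p_j$ lies on the side that does not contain $o$, then $x\in[o,r(p_j)]$.

Thus $\mu$ is concentrated on $S':=\bigcup_j[o,r(p_j)]$. By Lemma~\ref{lem:angle} (i), its image under $\sg$ has density
\[
m(t)=\sum_{x\in S',\ \sg(x)=t}2\sin\beta(x).
\]
For all but countably many $t$, every point $x$ in this sum is interior to one of the arcs and has exactly two rulings. Then $\beta(x)$ equals its left limit along $[o,x]$.

Take finitely many of these points $x_1,\dots,x_n$. The union of the arcs $[o,x_i]$ is a finite tree, which we orient away from $o$. The gaps through which it leaves $o$ have total angle at most $2\pi$. We apply Lemma~\ref{lem:angle} (ii) on each edge and \eqref{eq:branch} at each inner vertex. Since $\mu$ has no atoms, we obtain
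\[
\sum_{i=1}^n2\sin\beta(x_i)\leq\sum_{i=1}^n2\beta(x_i)\leq\Theta(t).
\]
This proves the theorem.
\end{proof}

\section{Variations moving the singular set}
\label{sec:moving}

In this section we turn strong stability into an inequality on $S$. For functions along a ruling we define
\[
\I(y,z):=\int_0^\ell\big(v\,y'z'+(v''-\tau v)\,yz\big)\,ds,\qquad\var_w:=\tfrac12(\chi w-w').
\]
A direct computation from \eqref{eq:chi} gives $(v\var_w')'+vq\var_w=-\frac12v\,(w'''+\tau w')$. Moreover, $v'(w'''+\tau w')=(v'w''-v''w')'$. Integrating by parts, we deduce that
\begin{equation}
\label{eq:QI}
\int_0^\ell(\var_w'\var_\xi'-q\,\var_w\var_\xi)\,v\,ds=\frac14\,\I(w',\xi'),\qquad w\in C^\infty(0,\ell),\quad\xi\in C^\infty_0(0,\ell).
\end{equation}

\subsection{Contact variations}

Let $\Om$ be a component of $\{\ip{N,T}>0\}$. The flow of $T$ defines a local diffeomorphism $\Om\times\rr\to M$, by which we pull back the smooth Sasakian structure of $M$. Given $f\in C_0^\infty(\Om)$, let $Y:=\frac12J\nabla f$, and let $W$ be the sum of $fT$ and the horizontal lift of $Y$. Then $W$ is smooth and its flow $\Psi_t$ preserves $\eta$. The restriction of $\Psi_t$ to $\Om$, extended by the identity, is a variation of $\Sg$. Along the rulings of $\Om$ we extend $f$ by zero for $s\geq L$, and we have $\ip{W,N}/\mnh=\var_f$.

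\begin{lemma}
\label{lem:contact}
For this variation $\E''(0)$ exists, the function $\I(f',f')$ is integrable with respect to $d\eps$, and
\[
\E''(0)\leq\frac12\int_S|\nabla f|^2\,d\mu+\frac14\int\I(f',f')\,d\eps.
\]
\end{lemma}

\begin{proof}
The integrability holds because $v''/v'=\divv Z$ is locally integrable, by Lemma~\ref{lem:convex}. The flow $\Psi_t$ preserves the volume, so $V'(t)$ is constant. It covers the flow $\phi_t$ of $Y$, which preserves $da_0$. Since $\Psi_t^*\eta=\eta$, we get from \eqref{eq:sheet} that
\[
A(t)=\int|\theta\circ(d\phi_t)^{-1}|\,da_0=\int P\,|d\phi_t(Z)|\,da_0.
\]
This is a smooth function of $t$. The second variation of the length element gives
\begin{equation}
\label{eq:a2}
\E''(0)=\iint\Big(\ip{\nabla_ZY,JZ}^2-4K\ip{Y,JZ}^2+\ip{\nabla_Z\nabla_YY,Z}\Big)\,v\,ds\,d\eps.
\end{equation}
Write $p:=\ip{\nabla f,JZ}$. From \eqref{eq:sheet} we obtain
\begin{align*}
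Y&=\tfrac12(f'JZ-pZ), & \ip{\nabla_YY,JZ}&=\tfrac14\big(f'p'-pf''-2Hf'^2-2Hp^2\big),\\
\ip{\nabla_ZY,JZ}&=\tfrac12f''+Hp, & \ip{\nabla_YZ,Y}&=\tfrac12Hpf'+\tfrac14(v''/v')f'^2.
\end{align*}

The last term in \eqref{eq:a2} equals $\ip{\nabla_YY,Z}'+2H\ip{\nabla_YY,JZ}$. We integrate the first summand by parts along the rulings, using $v(0)=0$. Then we integrate by parts on $\Om$, using $\divv Y=0$. By Lemma~\ref{lem:convex},
\begin{align*}
\iint\ip{\nabla_YY,Z}'\,v\,ds\,d\eps&=-2\int_\Om\ip{\nabla_YY,Z}\,da_0\\
&\leq\iint\ip{\nabla_YZ,Y}\,v'\,ds\,d\eps+2\int_S|Y|^2\,d\mu.
\end{align*}
After substituting in \eqref{eq:a2}, the terms integrated with respect to $ds\,d\eps$ add up to
\[
\tfrac14\big(vf''^2+(v''-\tau v)f'^2\big)+\tfrac12H\,(v\,p\,f')'.
\]
The last summand has zero integral on each ruling, and $|Y|^2=|\nabla f|^2/4$. The lemma follows.
\end{proof}

\subsection{The stability inequality}

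Next we correct the contact variation along each ruling. We define a function $G$ on the set of rulings by $G:=0$ on the rays, and
\[
G:=\max\bigg\{\frac{v'(0)\,k^2}{2},\ \frac{1}{\ell^2}\Big(v'(0)-v'(\ell)+\int_0^\ell\tau v\,ds\Big)\bigg\}
\]
on the segments. Note that $G>0$ on every segment. Indeed, $v'(0)\geq0\geq v'(\ell)$, and if the second entry vanished, then $\tau\equiv0$ and $v'$ would be an affine function with two zeros.

\begin{lemma}
\label{lem:gain}
For any ruling, and any $f\in C^\infty[0,\ell)$ with compact support, we have
\[
\inf\big\{\I(f'+\xi',f'+\xi')\,;\,\xi\in C^\infty_0(0,\ell)\big\}\leq-G\,f(0)^2.
\]
\end{lemma}

\begin{proof}
Let $y$ be a Lipschitz function on $[0,\ell)$ with bounded support and $\int y\,ds\neq0$. The function $v$ vanishes at the finite ends of the ruling. So, by using logarithmic cut-off functions, we can approximate $-f(0)\,y/\int y\,ds$ in the norm $(\int(vy'^2+y^2)\,ds)^{1/2}$ by smooth functions that equal $f'$ near $0$ and vanish near $\ell$. After adding a small multiple of a fixed bump function, their integrals equal $-f(0)$. They are then of the form $f'+\xi'$. Hence the infimum is at most
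\[
f(0)^2\;\I(y,y)\Big/\Big(\int_0^\ell y\,ds\Big)^2.
\]

On a ray $v'$ is positive and concave, so $v''$ is bounded and $v\leq C(1+s^2)$. For $y=\max\{0,1-s/R\}$ we get $\I(y,y)\leq CR$ and $\int y\,ds=R/2$. We conclude by letting $R\to\infty$.

On a segment, the choice $y=1$ gives the second entry in the definition of $G$. It remains to obtain the first entry when $k>0$. In this case $v'=v'(0)(y_1-ky_2)$. Let $\ell_2$ be the smaller of $\ell$ and the first positive zero of $y_2$. Take $y:=y_2$ on $[0,\ell_2]$ and $y:=0$ afterwards, and put $Y_i(s):=\int_0^sy_i$. The Wronskian $v''y_2-v'y_2'$ equals $-v'(0)$, so an integration by parts yields
\[
\I(y,y)=-v'(0)\,Y_2(\ell_2).
\]
Thus it suffices to show that $Y_2(\ell_2)\leq2/k^2$.

As $v\geq0$, we have $kY_2\leq Y_1$ on $[0,\ell]$. Let $\ell_1$ be the smaller of $\ell_2$ and the first positive zero of $y_1$. On $[0,\ell_1]$, inequality \eqref{eq:sturm} gives $y_2\geq sy_1\geq Y_1y_1$, and so $Y_2\geq Y_1^2/2$. It follows that $Y_1(\ell_1)\leq2/k$. On $(\ell_1,\ell_2)$ we have $y_1\leq0$. Therefore $kY_2(\ell_2)\leq Y_1(\ell_2)\leq2/k$, as required.
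\end{proof}

We define a measure $\lambda$ on the set of rulings of a sheet by $d\lambda:=\frac12G\,d\eps$. By \eqref{eq:k} it satisfies
\begin{equation}
\label{eq:lambda}
d\lambda\geq\tfrac12k^2\,d\hat\mu.
\end{equation}

\begin{proposition}
\label{prop:stability}
Let $\Om$ be a simply connected sheet, and let $\sg$ and $m$ be as in Theorem~\ref{th:growth}. Then, for every Lipschitz function $\zeta$ with compact support in $[0,\infty)$, we have
\[
\int\zeta(\sg\circ r)^2\,d\lambda\leq\int_0^\infty\zeta'(t)^2\,m(t)\,dt.
\]
\end{proposition}

\begin{proof}
We first prove that
\begin{equation}
\label{eq:stab}
\int(f\circ r)^2\,d\lambda\leq\int_S|\nabla f|^2\,d\mu,\qquad f\in C_0^\infty(\Om),
\end{equation}
when $\Om$ is a component of $\{\ip{N,T}>0\}$. For $\var\in C^1_0(\Sg-\Sg_0)$, consider the variation $p\mapsto\exp_{\Psi_t(p)}(t\,X_t(p))$, where $X_t(p)$ is the parallel transport of $\var\nu_h$ along $t\mapsto\Psi_t(p)$. Its velocity is $W+\var\nu_h$. Lemmas~\ref{lem:second} and~\ref{lem:contact} give
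\[
0\leq\frac12\int_S|\nabla f|^2\,d\mu+\frac14\int\I(f',f')\,d\eps+2\Q(\var_f,\var)+\Q(\var,\var).
\]
By approximation this holds for all $\var\in\mathcal{F}$.

Choose finitely many disjoint compact sets of rulings of $\Om$. For each of them choose a function $\xi\in C_0^\infty(0,\infty)$ whose support lies in $(0,\ell)$ for all its rulings, and put $\xi:=0$ on the remaining rulings. Then $\var_\xi\in\mathcal{F}$, and \eqref{eq:QI} yields
\[
0\leq\frac12\int_S|\nabla f|^2\,d\mu+\frac14\int\I(f'+\xi',f'+\xi')\,d\eps.
\]
The infimum in Lemma~\ref{lem:gain} can be computed over a countable family of functions $\xi$ that is independent of the ruling and contains $0$. By inner regularity and monotone convergence, we may replace the last integrand by that infimum. This proves \eqref{eq:stab}.

Now let $\Om$ be the universal cover of the component and let $f\in C_0^\infty(\Om)$. For $\delta>0$, the function $f_\delta:=(\delta^2+\sum f^2)^{1/2}-\delta$, where the sum runs over the fibres of the covering, is smooth with compact support. It satisfies $|\nabla f_\delta|^2\leq\sum|\nabla f|^2$. Applying \eqref{eq:stab} to $f_\delta$ and letting $\delta\to0$, we get \eqref{eq:stab} on $\Om$. By mollification it also holds for Lipschitz functions with compact support, if $|\nabla f|(x)$ is replaced by the limit of the Lipschitz constants of $f$ on small discs around $x$.

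Finally we approximate $\sg$. Take a continuous function $\omega\geq0$ on $\Om$ that vanishes exactly on $S$ and makes $(1+\omega)^2(g_0+\theta^2)$ complete. For instance, one can lift the quotient $d_1/\min\{1,d_2\}$, where $d_1$ and $d_2$ are the distances in $\Sg$ to the singular points of the component and to its complement. Let $\sg_j$ be the distance from $o$ for the metric $(1+j\omega)^2(g_0+\theta^2)$. These functions are proper, and their local Lipschitz constants at the points of $S$ are at most $1$. By the Arzel\`a--Ascoli theorem, $\sg_j$ increases to $\sg$ on $S$.

For $\zeta$ of class $C^1$ we apply \eqref{eq:stab} to $\zeta(\sg_j)$ and let $j\to\infty$. We use Fatou's lemma on the left and dominated convergence on the right. The Lipschitz case follows by approximation, since $m$ is locally bounded.
\end{proof}

\section{Classification of complete strongly stable surfaces}
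\label{sec:main}

We can now prove the main result of the paper.

\begin{theorem}
\label{th:main}
Let $\Sg$ be a complete, connected, oriented $C^1$ surface immersed in a Sasakian sub-Riemannian $3$-manifold with Webster scalar curvature $K$. Suppose that $\Sg$ is strongly stable with mean curvature $H$, and that $H^2+K\geq0$ on $\Sg$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\Sg$ is vertical and $H^2+K=0$ on $\Sg$,
\item[(ii)] $\ip{N,T}$ never vanishes, the horizontal metric of $\Sg$ is complete, and every ruling is a ray.
\end{itemize}
\end{theorem}

\begin{proof}
If $\Sg$ is vertical, then (i) follows from Proposition~\ref{prop:types}. Otherwise, after reversing the orientation if necessary, the set $\{\ip{N,T}>0\}$ is not empty. Let $\Om$ be the universal cover of one of its components.

\emph{Step 1. All the rulings of $\Om$ are rays.} Since $k$ is locally bounded, Theorem~\ref{th:growth} shows that $\Theta$ is locally Lipschitz, and that the image of $k^2\hat\mu$ under $\sg\circ r$ has a density $m_2$. The Cauchy--Schwarz inequality gives
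\[
\Theta'^2\leq m\,m_2\leq\Theta\,m_2\qquad\text{almost everywhere}.
\]
Let $\xi(t):=\max\{0,1-t/R\}$ and $\zeta:=\xi\,\Theta^{-1/2}$, and put $\Lambda:=\int\zeta(\sg\circ r)^2\,d\lambda$. By \eqref{eq:lambda},
\[
\Lambda\geq\frac12\int_0^\infty\zeta^2m_2\,dt\geq\frac12\int_0^\infty\xi^2\Big(\frac{\Theta'}{\Theta}\Big)^2dt.
\]
On the other hand, Proposition~\ref{prop:stability} and Theorem~\ref{th:growth} imply that $\Lambda$ is finite and
\begin{align*}
\Lambda&\leq\int_0^\infty\zeta'^2\,\Theta\,dt=\int_0^\infty\Big(\xi'-\frac{\xi\,\Theta'}{2\Theta}\Big)^2dt\\
&\leq3\int_0^\infty\xi'^2\,dt+\frac38\int_0^\infty\xi^2\Big(\frac{\Theta'}{\Theta}\Big)^2dt\leq\frac3R+\frac34\,\Lambda.
\end{align*}
Hence $\Lambda\leq12/R$. Letting $R\to\infty$ we conclude that $\lambda=0$. The segments are the rulings along which $\ip{N,T}$ changes sign, so they form an open set. As $G>0$ on this set, it must be empty.

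\emph{Step 2. The metric $g_0$ is complete on $\Om$.} On a ray $v'$ is positive and concave, and so nondecreasing. Thus $k=0$ and $P\leq2\rho$. By Lemma~\ref{lem:convex} there is a locally Lipschitz function $h$ on $\Om$ with $dh=\ip{Z,\cdot}+H\theta$; locally $h=h_0+Hu$. Its derivative along the rulings is $1$, so that $\rho=h-h\circ r$. Along an arc of $S$ its right derivative is $\cos\beta$, by \eqref{eq:support} and Lemma~\ref{lem:arcs}.

We claim that, for a suitable $o\in S$, there is $C>0$ such that
\begin{equation}
\label{eq:claim}
h(o)-h(r(p))\leq C\,l
\end{equation}
whenever $o$ and $p$ are joined by a curve $c$ of $g_0$-length $l$. This is clear if $S$ is a point. Otherwise we take $o$ interior to an arc of $S$. Then all the gaps of $o$ have angle at most $2\beta_0$, for some $\beta_0<\pi$. By Lemma~\ref{lem:angle} (ii) we have $\beta\leq\beta_0$ along $[o,r(p)]$. Hence $-\cos\beta\leq C\sin\beta$, and it suffices to show that $\int_{[o,r(p)]}\sin\beta\,d\sg\leq l$.

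Almost every $x\in[o,r(p)]$ has exactly two rulings, and together with $x$ they separate $o$ from $p$. So $c$ contains $x$ or meets one of these rulings. The points of the first kind contribute at most the length of $c\cap S$. By Lemma~\ref{lem:angle} (i), those of the second kind contribute at most the $\hat\mu$-measure of the rulings that meet $c$. In the coordinates $(\eps,s)$ we have $|\dot c|\geq v'|\dot\eps|/2\geq v'(0)|\dot\eps|/2$. So that measure is at most the length of $c-S$, and \eqref{eq:claim} is proved.

Let $c$ be a curve starting at $o$ and parameterized by $g_0$-arc length. From \eqref{eq:claim} we get
\[
P(c(l))\leq2\rho(c(l))\leq2(1+C)\,l+2|H|\int_0^lP(c(t))\,dt.
\]
By Gronwall's inequality, $P$ is bounded on every curve of finite $g_0$-length. Such a curve then has finite length for $g_0+\theta^2$. Its projection to $\Sg$ converges to a point where $\ip{N,T}=(1+P^2)^{-1/2}>0$, so the curve converges in $\Om$. This proves Step 2.

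Suppose finally that the chosen component were not all of $\Sg$. A path of finite length in $\Sg$ that leaves it would lift to a divergent curve in $\Om$ of finite $g_0$-length, contradicting Step 2. Hence the component is $\Sg$, and (ii) holds.
\end{proof}

\begin{corollary}
\label{cor:positive}
Let $M$ be a Sasakian sub-Riemannian $3$-manifold and let $H\in\rr$.
\begin{itemize}
\item[(i)] If $\inf_M(H^2+K)>0$, then $M$ contains no complete strongly stable $C^1$ surface with mean curvature $H$.
\item[(ii)] If $H^2+K\geq0$, then any compact connected strongly stable $C^1$ surface with mean curvature $H$ is a vertical torus on which $H^2+K=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Along a ray, $v'$ is a solution of $y''+\tau y=0$ without zeros on a half-line. This is impossible when $\inf\tau>0$, which proves (i). By Lemma~\ref{lem:root} (i), the surfaces in Theorem~\ref{th:main} (ii) are not compact. A compact oriented vertical surface is a torus, since $T$ is tangent to it.
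\end{proof}

In the model spaces we obtain a complete classification.

\begin{corollary}
\label{cor:forms}
Let $\Sg$ be a complete, connected, oriented $C^1$ surface immersed in $\mm(\kappa)$. Suppose that $\Sg$ is stationary with mean curvature $H$, and that $H^2+\kappa\geq0$. Then $\Sg$ is strongly stable if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\kappa=0$, $H=0$, and $\Sg$ is a vertical plane or an entire graph,
\item[(ii)] $\kappa=-1$, $H^2=1$, and $\Sg$ is a vertical horocylinder or an entire graph.
\end{itemize}
In these cases $\E(t)\geq\E(0)$ for every variation of $\Sg$ and every $t$.
\end{corollary}

\begin{proof}
Suppose that $\Sg$ is strongly stable. Corollary~\ref{cor:positive} gives $H^2+\kappa=0$. If $\Sg$ is vertical, then it is the cylinder over a complete curve of geodesic curvature $\pm2H$ in $\mathbb{N}(\kappa)$, that is, over a line or a horocycle. Otherwise, by Theorem~\ref{th:main}, the projection $(\Sg,g_0)\to\mathbb{N}(\kappa)$ is a local isometry defined on a complete surface. It is therefore a covering map, and hence a diffeomorphism.

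The converse is the usual calibration argument, see \cite[Sect.~5]{rr}. Let $\Sg$ be a stationary entire graph, oriented so that $\ip{N,T}>0$, and let $\alpha:=\eta-dt$. The first paragraph of the proof of Lemma~\ref{lem:convex} only uses that $\Sg$ is stationary. So $\ip{Z,\cdot}=dh_0-H\alpha$ on $\mathbb{N}(\kappa)$. By mollifying $h_0$ we get smooth vector fields $Z_j$ that converge to $Z$ almost everywhere, with $\divv(JZ_j)=2H$ and $|Z_j|\leq1+o(1)$ on compact sets. The horizontal lift of $-JZ_j$ has divergence $-2H$. Applying Stokes' theorem and letting $j\to\infty$, we obtain $A(t)\geq A(0)-2HV(t)$. For a vertical plane or horocylinder we use instead the unit normal to the foliation by its parallel surfaces.
\end{proof}

We finish with an example and some remarks.

\begin{example}[Singular trees of exponential growth]
\label{ex:schwarz}
In $\mm(0)$ consider the quadrilateral
\[
\big\{(x,-xt,t)\,;\,|x|\leq1,\ |t|\leq1/\sqrt3\big\}.
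\]
The restriction of $\eta$ to it is $(1-x^2)\,dt$. Hence it is a minimal surface, ruled by the horizontal segments where $t$ is constant, and singular along $x=\pm1$. Its four sides are horizontal straight segments that meet at angles of $\pi/3$. The rotation of angle $\pi$ about a horizontal line preserves the area. By rotating repeatedly about the sides we obtain a complete $C^1$ immersion of a plane, tiled by quadrilaterals with six of them around each vertex. The rulings meet each singular edge at equal angles from both sides, so the surface is stationary with $H=0$. Each component of its singular set is an infinite trivalent tree with edges of equal length. The surface is not strongly stable, by Corollary~\ref{cor:forms}.
\end{example}

\begin{remarks}
1. The stationary entire graphs of class $C^2$ in $\mm(0)$ are the non-vertical planes and the surfaces congruent to $t=xy$, see \cite{rr}. Thus Corollary~\ref{cor:forms} contains the classification theorems of \cite{hrr} and \cite{gr-stable}. In class $C^1$ there are further entire graphs, whose singular sets branch \cite{ritore}.

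2. The hypothesis $H^2+K\geq0$ cannot be removed. For each $H^2<1$, the surfaces in \cite[Thm.~4.1~(v)]{hr} with non-constant angle function $\theta$ are complete and strongly stable in $\mm(-1)$. They contain a vertical line but they are not vertical.

3. Our arguments do not cover stability under a volume constraint, nor surfaces that are only Lipschitz. They do not apply either to the Riemannian area in $(\mm(\kappa),g)$. For that area, the statement analogous to Corollary~\ref{cor:forms} was obtained in \cite{mpr} under the assumption that the surface is parabolic.
\end{remarks}

\end{document}
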